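\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}

\title[Bestvina-Brady groups and a deformation retraction]
{Bestvina-Brady groups, arrangements, and a deformation retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Artal Bartolo, Cogolludo-Agust\'in and Matei
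that every quasi-projective Bestvina-Brady group is an arrangement group.
An explicit deformation retraction identifies the complement of the arrangement, up to homotopy,
with a classifying space of the group from which some top-dimensional cells have been deleted.
Their results on higher homotopy groups and on toric arrangements follow from the same formula.
\end{abstract}

\maketitle

\section*{Introduction}

Serre asked which groups are \emph{quasi-projective}, that is, occur as fundamental groups of
smooth connected complex quasi-projective varieties. One may ask further which of them come from
complements of hyperplane arrangements. For the groups of Bestvina and Brady both questions have
been answered, and the two answers coincide.

A finite simple graph $\G$ defines a right-angled Artin group $A_\G$, generated by the vertices,
in which adjacent vertices commute. The \emph{Bestvina-Brady group} $N_\G$ consists of the elements
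of exponent sum zero~\cite{BB}. This class contains the examples of Stallings~\cite{St} and
Bieri~\cite{Bi} of finitely presented groups with an infinitely generated homology group.
Matei and Suciu observed that Stallings' group is the group of a line arrangement (see~\cite{ACM}).
Dimca, Papadima and Suciu~\cite{DPS1} listed the graphs for which $N_\G$ is quasi-projective.
Artal Bartolo, Cogolludo-Agust\'in and Matei~\cite{ACM} then obtained the two theorems below,
which we prove again here.

\begin{thm0}\label{thm1}
If $\G$ has $v$ vertices and $N_\G$ is quasi-projective, then there are an integer $r<v$,
determined by $\G$, and a hyperplane arrangement $\A_\G$ in $\PP^r$ with real equations
whose complement $M_\G$ has fundamental group $N_\G$.
\end{thm0}

\begin{thm0}\label{thm2}
The space $M_\G$ is homotopy equivalent to the $r$-skeleton of a $K(N_\G,1)$.
If $N_\G$ is not a direct product of free groups, then
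\begin{enumerate}
\item $H_i(M_\G)\cong H_i(N_\G)$ for $i\le r$;
\item $\pi_i(M_\G)=0$ for $1<i<r$;
\item $\pi_r(M_\G)\ne0$, and its group of $\pi_1$-coinvariants is isomorphic to $H_{r+1}(N_\G)$.
\end{enumerate}
\end{thm0}

Both results are extended in \cite[Theorems 3.4 and 3.5]{ACM} to weighted exponent sums and toric
arrangements. We work in that generality; see Theorem~\ref{thm-toric}.

The complements constructed in~\cite{ACM} are fibers of a monomial $p\colon X\to\C^*$ on a product
$X$ of punctured lines. Their fundamental group is computed there by means of Thom's isotopy lemma
and the monodromy around each special fiber. The higher homotopy groups need a second argument,
based on quasifibrations and on Hattori's theorem~\cite{Ha}. Cohen, Falk and Randell~\cite{CFR} found
an algebraic computation of the fundamental group, which uses a presentation of the arrangement group
and a commutator criterion for embedding it in a product of free groups. For graphic arrangements,
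Koberda and Suciu~\cite{KS} have recently described the group as an iterated fiber product; this applies
to the wheel arrangements that are associated in~\cite{ACM} with the Stallings-Bieri groups for $r\ge3$.

We keep the fibers of~\cite{ACM} and argue differently. Place all punctures in the unit disk and
take $|a|$ large. Every point of the fiber over $a$ has a coordinate far from the punctures.
Conversely, if a point of $X$ has such a coordinate, we can move it into the fiber by changing only
the coordinates outside the disk, where there is nothing to avoid. The motion depends only on the choice
of a logarithm of $a/p(x)$, so it is a deformation retraction on the infinite cyclic cover
(Lemma~\ref{lem-retraction}). The points of $X$ with no large coordinate account for finitely many
cells of dimension $r+1$ (Lemma~\ref{lem-roses}). These two facts determine the homotopy type of the fiber.
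No special fiber, monodromy, Morse function or presentation of an arrangement group has to be examined.

Besides elementary homotopy theory we quote two results, both also used in~\cite{ACM}.
The first is the list of graphs from~\cite{DPS1}, which only tells us which groups are to be realized.
The second, not needed for Theorem~\ref{thm1}, is the Andreotti-Frankel bound on the homotopy
dimension of an affine variety.

Some features of the argument have precedents. Level sets are compared with a covering space by Morse
theory in~\cite{BB} and, for proper holomorphic maps, in~\cite{DPS2}. The latter paper obtains a free
module as first higher homotopy group, as we do in Section~\ref{sec-homotopy}. Fibers over large values
of another polynomial are used in \cite[\S5]{DPS1}. Subcomplexes of products of graphs, as models for
arrangements, go back to~\cite{Ha}; see~\cite{CDP} for generic linear sections of $X$ and their cyclic covers.
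What we add is the retraction~\eqref{eq-h} and the model it provides.

Sections~\ref{sec-kernels} and~\ref{sec-arr} introduce the groups and the arrangements, and
Section~\ref{sec-main} contains the general statements. The retraction and the proof of
Theorem~\ref{thm1} are in Section~\ref{sec-retraction}. The remaining assertions are deduced in
Section~\ref{sec-homotopy}.

\section{Artin kernels}\label{sec-kernels}

Fix $r\ge0$ and tuples of positive integers $\bn=(n_0,\dots,n_r)$ and $\bd=(d_0,\dots,d_r)$
with $\gcd\bd=1$. Put
\[
m:=(n_0-1)\cdots(n_r-1).
\]
The complete multipartite graph $K_\bn$ has Artin group $\F_{n_0}\times\dots\times\F_{n_r}$, where
$\F_{n_i}$ is free on $\sigma_{i,1},\dots,\sigma_{i,n_i}$. Let $\chi$ be the epimorphism from this
product to $\Z$ with $\chi(\sigma_{i,j})=d_i$, and let $N=N_\bn^\bd$ be its kernel.
For $\bd=(1,\dots,1)$ this is $N_{K_\bn}$. Negative weights would give no new groups, since the
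generators of any factor may be inverted.

We use instead the basis $\tau_i:=\sigma_{i,1}$, $\mu_{i,j}:=\sigma_{i,1}^{-1}\sigma_{i,j}$
($2\le j\le n_i$) of $\F_{n_i}$, in which
\begin{equation}\label{eq-chi}
\chi(\tau_i)=d_i,\qquad \chi(\mu_{i,j})=0.
\end{equation}
Let $R_i$ be a wedge of $n_i$ circles labeled by this basis, and let $C_i\subset R_i$ be the circle
labeled $\tau_i$. Consider the product complex and its subcomplex
\[
T:=R_0\times\dots\times R_r,\qquad W:=\{x\in T\mid x_i\in C_i\text{ for some }i\}.
\]
The difference $T\setminus W=\prod_i(R_i\setminus C_i)$ consists of $m$ open cells of dimension $r+1$.
Let $\wt T\to T$ be the infinite cyclic cover defined by $\chi$, and let $\wt W$ be the preimage of $W$.
A product of graphs is aspherical, so $\wt T$ is a $K(N,1)$.

\begin{lem}\label{lem-pi1}
If $r\ge2$ or $m=0$, then $\wt W$ is connected and $\pi_1(\wt W)\to\pi_1(\wt T)=N$ is an isomorphism.
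\end{lem}

\begin{proof}
In both cases $\wt W$ contains the $2$-skeleton of $\wt T$.
\end{proof}

\begin{example}\label{ex-tree}
We recall why $N_\G\cong\F_{v-1}$ for a tree with $v$ vertices. If $v=1$, the presentation complex
of $A_\G$ is a circle, whose infinite cyclic cover is a line. Adding a leaf to $\G$ glues a torus to the
complex along a circle, and hence glues a cylinder to the cover along a line. By van Kampen's theorem,
this adds a free factor $\Z$ to $N_\G$.
\end{example}

\section{Toric and hyperplane arrangements}\label{sec-arr}

The spaces in this section are those of \cite[\S4]{ACM}.

\subsection{Toric arrangements}\label{sub-toric}
Choose sets $S_i\subset\C^*$ with $n_i-1$ elements. In the torus $\T^{r+1}=(\C^*)^{r+1}$ put
\[
p(x):=x_0^{d_0}\cdots x_r^{d_r},\qquad X:=\prod_{i=0}^r(\C^*\setminus S_i),\qquad
M_a:=X\cap p^{-1}(a)\quad(a\in\C^*),
\]
and let $\Lambda$ be the finite set $p(S_0\times\dots\times S_r)$.

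Since $\gcd\bd=1$, the variety $p^{-1}(a)$ is isomorphic to $\T^r$. Thus $M_a$ is the complement of
a toric arrangement, and it is smooth and affine of dimension $r$. The open set $z_0\cdots z_r\ne0$ of
the weighted projective space $\PP^r(\bd)$ is isomorphic to $\T^r$ too. Hence $M_a$ is also isomorphic
to the complement of a hypersurface in $\PP^r(\bd)$.

Rescaling the coordinates multiplies $a$ and $\Lambda$ by the same constant. We may therefore assume
from now on that
\begin{equation}\label{eq-disk}
S_i\subset\{z\in\C\mid 0<|z|\le1\}\qquad(0\le i\le r).
\end{equation}

\subsection{Hyperplane arrangements}
Let $\bd=(1,\dots,1)$, write $a=b_0\cdots b_r$, and set $z_{r+1}:=z_0$. The substitution
$x_i=b_iz_i/z_{i+1}$ identifies $\PP^r\setminus\{z_0\cdots z_r=0\}$ with $p^{-1}(a)$.
It turns $M_a$ into the complement of the hyperplanes $z_i=0$ and $b_iz_i=\alpha z_{i+1}$, for
$0\le i\le r$ and $\alpha\in S_i$.

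\begin{example}\label{ex-arr}
Take $b_i=2$, so that $a=2^{r+1}$, and $S_i=\{2/j\mid 2\le j\le n_i\}$. Then~\eqref{eq-disk} holds,
$a\notin\Lambda$, and $M_a$ is the complement of the arrangement $\A_\bn$ in $\PP^r$ with equation
\[
z_0\cdots z_r\prod_{i=0}^r\prod_{j=2}^{n_i}(z_{i+1}-jz_i)=0 .
\]
\end{example}

\section{Main Theorems}\label{sec-main}

The hypothesis of Theorem~\ref{thm1} enters through the following restriction on $\G$.

\begin{thm}[{\cite[Theorem 1.1]{DPS1}}]\label{thm-dps}
If $N_\G$ is quasi-projective, then $\G$ is a tree, or $\G=K_\bn$ with $r\ge2$ or $m=0$.
\end{thm}

Our central statement needs no assumption on $r$ or $m$.

\begin{thm}\label{thm-model}
For every $a\in\C^*\setminus\Lambda$, the space $M_a$ is homotopy equivalent to $\wt W$.
\end{thm}

It yields the general form of Theorems~\ref{thm1} and~\ref{thm2}.

\begin{thm}\label{thm-toric}
Suppose that $r\ge2$ or $m=0$. Let $a\in\C^*\setminus\Lambda$ and $N=N_\bn^\bd$. Then
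\begin{enumerate}
\item\label{it-pi1} $\pi_1(M_a)\cong N$, so $N$ is the group of a hypersurface complement in $\PP^r(\bd)$;
\item\label{it-skel} $M_a$ is homotopy equivalent to the $r$-skeleton of a $K(N,1)$;
\item\label{it-hom} $H_i(M_a)\cong H_i(N)$ for $i\le r$;
\item\label{it-van} $\pi_i(M_a)=0$ for $1<i<r$;
\item\label{it-free} if $m>0$, then $\pi_r(M_a)$ is a free $\Z N$-module of infinite rank,
whose group of coinvariants is isomorphic to $H_{r+1}(N)$.
\end{enumerate}
\end{thm}

\section{A deformation retraction}\label{sec-retraction}

Fix $a\in\C^*$ and define
\[
V:=\{x\in X\mid \max_i|x_i|\ge2\},\qquad
\wt V:=\{(x,u)\in V\times\C\mid p(x)\,e^u=a\}.
\]
The projection $\wt V\to V$ is the pull-back by $p$ of the universal cover $u\mapsto ae^{-u}$ of~$\C^*$.
We shall retract $\wt V$ onto $\wt W$ and, for large $|a|$, onto $M_a$.

\begin{lem}\label{lem-roses}
The space $\wt V$ deformation retracts onto a copy of $\wt W$.
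\end{lem}

\begin{proof}
Draw $R_i$ in $\C^*\setminus S_i$ as follows. The circle $C_i$ is $|z|=2$, oriented counterclockwise
and based at $2$. The other circles lie inside it and bound disks that meet only at the base point.
Each of these disks contains one point of $S_i$ and does not contain $0$.
Then $T\subset X$ and $W=T\cap V$. Counting winding numbers about $0$ and comparing
with~\eqref{eq-chi}, we see that $p$ induces $\chi$ on $\pi_1(T)$. So the part of $\wt V$ over $W$ is $\wt W$.

Every bounded component of $\C\setminus R_i$ is an open disk containing exactly one point of
$S_i\cup\{0\}$. Push away from these points, and push $\{|z|\ge2\}$ radially onto $C_i$. This is a
strong deformation retraction of $\C^*\setminus S_i$ onto $R_i$ during which $\{|z|\ge2\}$ stays in itself.
The product of these homotopies therefore restricts to a strong deformation retraction of $V$ onto $W$,
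which lifts to the covers.
\end{proof}

\begin{lem}\label{lem-retraction}
If $|a|\ge2^{d_0+\dots+d_r}$, then $\wt V$ deformation retracts onto $M_a\times\{0\}$.
\end{lem}

\begin{proof}
The bound on $|a|$ gives $M_a\subset V$, so $M_a\times\{0\}$ is the subset $u=0$ of $\wt V$.
For $(x,u)\in\wt V$ put $\ell_i:=\max(0,\log|x_i|)$ and $\ell:=\sum_i d_i\ell_i>0$. For $0\le t\le1$ define
\begin{equation}\label{eq-h}
h_t(x,u):=\bigl(y,(1-t)u\bigr),\qquad y_i:=x_i\exp(tu\,\ell_i/\ell).
\end{equation}
This is continuous in $(t,x,u)$. It is the identity when $t=0$ or $u=0$, and its last coordinate
vanishes when $t=1$. It preserves the equation of $\wt V$, because $p(y)=p(x)e^{tu}$.
It remains to check that $y\in V$.

Since $\log|p(x)|\le\ell$, we have $\operatorname{Re}u=\log|a|-\log|p(x)|>-\ell$. Hence
\[
c_t:=1+t\operatorname{Re}(u)/\ell>0 .
\]
If $|x_i|\le1$, then $y_i=x_i$. If $|x_i|>1$, then $\log|y_i|=c_t\ell_i>0$, so $y_i\notin S_i$
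by~\eqref{eq-disk}. Thus $y\in X$. Finally, $\max_i\log|y_i|=c_t\max_i\ell_i$ is an affine function
of $t$. It is at least $\log2$ at $t=0$, where $y=x$, and at $t=1$, where $y\in M_a$.
So it is at least $\log 2$ on all of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $\G$ is a tree with $v\ge2$, let $\A_\G$ consist of $v$ real points of $\PP^1$ and use
Example~\ref{ex-tree}. Otherwise $\G=K_\bn$ with $r\ge2$ or $m=0$, by Theorem~\ref{thm-dps}
(a single vertex is the case $\bn=(1)$). Here $r<n_0+\dots+n_r=v$. Let $\A_\G$ be the arrangement $\A_\bn$
of Example~\ref{ex-arr}. The two lemmas above give $M_\G\simeq\wt V\simeq\wt W$, and
$\pi_1(\wt W)\cong N_\G$ by Lemma~\ref{lem-pi1}.
\end{proof}

Theorems~\ref{thm1} and~\ref{thm2} need only this one fiber. To reach all $a\notin\Lambda$ we
follow Ehresmann's method and transport the fibers by a flow, which in this case can be written down.

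\begin{proof}[Proof of Theorem~\ref{thm-model}]
By Lemmas~\ref{lem-roses} and~\ref{lem-retraction}, it suffices to show that $M_a$ and $M_b$ are
diffeomorphic for $a,b\notin\Lambda$. Join $a$ to $b$ by a smooth path
$\gamma\colon[0,1]\to\C^*\setminus\Lambda$. Put $q_i(x):=\prod_{\alpha\in S_i}|x_i-\alpha|^2$ and
$q:=\sum_id_iq_i$. The function $q$ vanishes only on $S_0\times\dots\times S_r$, so it is positive on the
closed set $E:=p^{-1}(\gamma([0,1]))\subset\T^{r+1}$. On $\{q>0\}\subset\T^{r+1}$ consider the smooth system
\[
\frac{\dot x_i}{x_i}=\frac{q_i(x)}{q(x)}\cdot\frac{\dot\gamma}{\gamma}\qquad(0\le i\le r).
\]
Along a solution, $p(x)/\gamma$ is constant. The right-hand sides are bounded, so a solution with
$p(x)=\gamma$ stays in a compact subset of $E$ and is defined on all of $[0,1]$.
The flow thus gives a diffeomorphism $p^{-1}(a)\to p^{-1}(b)$. Each hypertorus $x_i=\alpha$ with
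$\alpha\in S_i$ is invariant in both time directions, since $q_i$ vanishes on it.
Hence $M_a$ is carried onto $M_b$.
\end{proof}

\section{Skeleta and homotopy groups}\label{sec-homotopy}

Recall that $\wt T$ is obtained from $\wt W$ by attaching cells of dimension $r+1$, one for each
element of $\{1,\dots,m\}\times\Z$. We call them the \emph{missing cells}.
We shall use the theorem of Andreotti and Frankel (\cite{AF}, \cite[Theorem 7.2]{Mi}): a smooth complex affine
variety of dimension $r$ is homotopy equivalent to a CW-complex of dimension at most~$r$.

\begin{proof}[Proof of Theorem~\ref{thm-toric}]
By Theorem~\ref{thm-model} we may replace $M_a$ by $\wt W$. Part~\eqref{it-pi1} follows from
Lemma~\ref{lem-pi1} and \S\ref{sub-toric}.

Since $M_a$ is smooth and affine, there is a homotopy equivalence $g\colon\wt W\to Y$ to a CW-complex of
dimension at most $r$. Attach the missing cells to $Y$, composing their attaching maps with $g$.
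The resulting complex is homotopy equivalent to $\wt T$, and its $r$-skeleton is $Y$.
This proves~\eqref{it-skel}.

The homology of the pair $(\wt T,\wt W)$ is concentrated in degree $r+1$, where it is the free abelian
group $F$ on the missing cells. The closure of a cell of $T\setminus W$ is a torus, a product of circles
labeled $\mu_{i,j}$. By~\eqref{eq-chi}, its preimage in $\wt T$ is a disjoint union of copies of this torus.
Every missing cell is therefore a cellular cycle, and
\begin{equation}\label{eq-onto}
H_{r+1}(N)=H_{r+1}(\wt T)\longrightarrow F
\end{equation}
is onto. The exact sequence of the pair now gives~\eqref{it-hom}. As
$H_{r+1}(\wt W)\cong H_{r+1}(Y)=0$, it also shows that~\eqref{eq-onto} is an isomorphism.

For \eqref{it-van} and \eqref{it-free} we may assume $r\ge2$. Let $\wh T$ be the universal cover of $\wt T$.
By Lemma~\ref{lem-pi1}, the preimage $\wh W$ of $\wt W$ is the universal cover of $\wt W$.
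Since $\wh T$ is contractible, $H_i(\wh W)\cong H_{i+1}(\wh T,\wh W)$ as $\Z N$-modules for $i\ge1$.
The latter module is zero for $i\ne r$, and for $i=r$ it is free with one generator for each missing cell.
The Hurewicz theorem gives~\eqref{it-van} and identifies $\pi_r(\wt W)$ with this free module.
Its group of coinvariants is $F\cong H_{r+1}(N)$, which proves~\eqref{it-free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For a tree with $v\ge2$, the group $N_\G$ is free, $r=1$, and $M_\G$ is homotopy equivalent to a graph.
In the other cases apply Theorem~\ref{thm-toric} to Example~\ref{ex-arr}. If some $n_i=1$, then
forgetting the $i$-th factor maps $N_\G$ isomorphically onto $\prod_{j\ne i}\F_{n_j}$.
So $m>0$ whenever $N_\G$ is not a product of free groups, and part~\eqref{it-free} applies.
\end{proof}

\begin{rem}
The hypothesis of Theorem~\ref{thm-toric} excludes no finitely presented group $N_\bn^\bd$.
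Indeed, the proof that~\eqref{eq-onto} is onto works for all $r$. If $r\le1$ and $m>0$, it shows
that $H_1(N)$ or $H_2(N)$ is infinitely generated.
\end{rem}

\begin{rem}
The statements about skeleta, here and in~\cite{ACM}, have to be read for a suitable CW-model of
$K(N,1)$. The lifted cell structure of $\wt T$ will not do. The $r$-th homology of its $r$-skeleton is a
submodule of a free $\Z[t^{\pm1}]$-module, and it contains the non-zero boundary of a lift of the top cell
of $C_0\times\dots\times C_r$. So it has infinite rank over $\Z$, unlike $H_r(M_a)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF}
A.~Andreotti and T.~Frankel, \emph{The Lefschetz theorem on hyperplane sections},
Ann. of Math. (2) \textbf{69} (1959), 713--717.

\bibitem{ACM}
E.~Artal Bartolo, J.I.~Cogolludo-Agust\'in, and D.~Matei,
\emph{Arrangements of hypersurfaces and Bestvina-Brady groups},
Groups Geom. Dyn. \textbf{9} (2015), 103--131. Numbering as in arXiv:1207.0311.

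\bibitem{BB}
M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups},
Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Bi}
R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd ed.,
Queen Mary College Mathematics Notes, London, 1981.

\bibitem{CDP}
A.D.R.~Choudary, A.~Dimca, and \c{S}.~Papadima,
\emph{Some analogs of Zariski's Theorem on nodal line arrangements},
Algebr. Geom. Topol. \textbf{5} (2005), 691--711.

\bibitem{CFR}
D.C.~Cohen, M.J.~Falk, and R.C.~Randell,
\emph{Discriminantal bundles, arrangement groups, and subdirect products of free groups},
Eur. J. Math. \textbf{6} (2020); arXiv:1008.0417.

\bibitem{DPS1}
A.~Dimca, \c{S}.~Papadima, and A.I.~Suciu, \emph{Quasi-K\"ahler Bestvina-Brady groups},
J. Algebraic Geom. \textbf{17} (2008), 185--197.

\bibitem{DPS2}
A.~Dimca, \c{S}.~Papadima, and A.I.~Suciu,
\emph{Non-finiteness properties of fundamental groups of smooth projective varieties},
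J. Reine Angew. Math. \textbf{629} (2009), 89--105.

\bibitem{Ha}
A.~Hattori, \emph{Topology of $\C^n$ minus a finite number of affine hyperplanes in general position},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 205--219.

\bibitem{KS}
T.~Koberda and A.I.~Suciu, \emph{Graphic arrangement groups are torsion-free and residually finite},
preprint (2026), arXiv:2612.21043.

\bibitem{Mi}
J.~Milnor, \emph{Morse theory}, Annals of Mathematics Studies, vol.~51, Princeton University Press, 1963.

\bibitem{St}
J.~Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated},
Amer. J. Math. \textbf{85} (1963), 541--543.

\end{thebibliography}

\end{document}
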